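\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\nb}{\bar n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Minimum switch energy of a single-pass conditional phase-shifter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the number of switch photons that a cavity-free medium of V-type atoms needs to shift the phase of a weak probe, and show how to reach the bound. If each atom radiates a fraction $\beta$ into the beam and the probe loss $\eps$ is small, the largest cross-Kerr phase per photon is $[\beta/(1-\beta)]\sqrt{\eps/2}$. When phase noise is also counted, a laser pulse of $\nb$ photons can give a $\pi$ shift with an error of order $(\beta\nb)^{-2}$. This order is optimal, and it lies below the $1/\nb$ shot-noise floor of a Kerr medium. Our constructions use ideal temporal-mode filters between the atoms.
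\end{abstract}

How little light is needed to change the phase of another beam is a basic question for all-optical switching and photonic logic. Electromagnetically induced transparency enhances the cross-Kerr effect \cite{SI,HH}, and large phase shifts from one or a few photons have been observed with the help of coupling lasers \cite{Liu}, a cavity \cite{Beck} or Rydberg interactions \cite{Tiarks}. Single-photon gates have been proposed for emitters that radiate almost entirely into one waveguide \cite{CCS,SLS,PCMS}. Without such resources, atoms in a hollow fiber have given $0.3$~mrad per photon \cite{VSG}, and Proite and Yavuz \cite{PY} proposed a far-detuned V-system that reaches $\pi$ with 5000 switch photons at 60\% probe transmission. Their photon number grows inversely with the tolerated absorption. The known limits concern the distortion of single-photon pulses \cite{Shapiro,GB}, or the loss in a linear medium whose change of index is given \cite{Zanotto,Budget}. To our knowledge, none of them fixes the switch energy that a V-type medium needs.

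In this Letter, we determine that energy with both beams quantized. We obtain three results. 1) No choice of pulses, detunings, switch state or intermediate linear optics lets the photon number grow more slowly than $\eps^{-1/2}$ as the probe loss $\eps$ is reduced. 2) A weakly excited medium attains this law, with the best possible phase per photon. For the focusing and transmission of Ref.~\cite{PY}, it gives a $\pi$ shift with 122 photons. 3) A medium whose atoms are briefly inverted obeys the same law even when the phase noise caused by the switch laser is counted as loss.

We consider a chain of atoms with ground state $|1\rangle$ and excited states $|2\rangle$ and $|3\rangle$. The probe drives $|1\rangle$--$|2\rangle$ and the switch drives $|1\rangle$--$|3\rangle$. Each excited state decays at the rate $\Gamma$. A fraction $\beta<1$ of the emission goes forward into the beam, and the rest goes into loss modes belonging to that atom. For a beam of area $A$, $\beta=3\lambda^2/8\pi A$. We write $C=\beta/(1-\beta)$ and make the rotating-wave and Markov approximations. The atoms start in $|1\rangle$, and both beams visit them once, in the same order. Their number and detunings are arbitrary. Between atoms, each beam may pass through any static or time-dependent linear optics that conserves photon number once its dump ports are included. The switch is in any state, with photon number $n$ of mean $\nb$. The probe is one photon, which also gives the linear response to a weak laser.

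Let $\psi$ be the final state of all modes. Let $\psi_0$ be the final state of a reference run, in which the two beams cross separate copies of the medium. If $T$ projects on a transmitted probe, the device is described by
\begin{equation}
Z=\langle\psi_0|T|\psi\rangle=t_{\rm off}^*\,t_{\rm on}.
\end{equation}
Here $t_{\rm off}$ and $t_{\rm on}$ are the probe's field transmission coefficients, without and with the switch, into the mode in which it leaves when the switch is off. The conditional phase shift (CPS) is $\arg Z$. Absorption, distortion and phase noise all reduce $|Z|$. Let $\eps$ bound the probability that the probe is not transmitted, in both runs. Our first result is that every such medium obeys
\begin{equation}
|Z-1|\le C\sqrt{\frac{\eps\,\langle n(n+3)\rangle}{2}}+2\sqrt{C\eps\nb}
+\eps\left[1+C+\tfrac12C^{3/2}\sqrt{\nb+1}\right].
\label{limit}
\end{equation}
For a laser pulse, put $\nb=\nu\sqrt2/(C\sqrt\eps)$ and let $\eps\to0$ at fixed $\beta$ and $\nu$. Equation~(\ref{limit}) becomes $|Z-1|\le\nu+o(1)$. Thus $Z\to-1$ requires $\nu\ge2$. In a Kerr-type medium the phase is proportional to the switch energy, so that $Z\to e^{i\kappa\nu}$. Taking $\nu$ small then gives $|\kappa|\le1$: the phase per photon is asymptotically at most $C\sqrt{\eps/2}$.

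To attain this value we follow each atom with a temporal-mode filter on each beam. The filter passes one pulse shape, converts it to the shape wanted at the next atom, and dumps the rest \cite{QPG}. Suppressing distortion by such projections is an idea of Chudzicki, Chuang and Shapiro \cite{CCS}. Let the probe and switch envelopes, referred to the atomic resonances, be $\dot u(t)$ and $\dot v(t)$. They have unit $L^2$ norm, and $u$ and $v$ vanish at $t=\pm\infty$, so both pulses have zero area. The shapes may vary along the medium, and we measure position by the optical depth $z$ seen by the switch. Our second result is that, for a coherent switch and in the limit of short pulses and many atoms,
\begin{equation}
Z=\exp\left[-\int r^2dz+i\nb\int\vartheta'(z)\,e^{i\vartheta(z)-z}dz\right],
\qquad \vartheta(z)=C\int_0^z\eta\, r\,dz',
\label{kerr}
\end{equation}
where
\begin{equation}
r=\frac{\|u\|}{\|v\|},\qquad \eta=\frac{J}{\|u\|\,\|v\|},\qquad
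J=-\int\left(|v|^2\im u^*\dot u+|u|^2\im v^*\dot v\right)dt .
\label{J}
\end{equation}
The probe transmission is $\exp(-\int r^2dz)$ with the switch on or off. The second term of $J$ is the ac Stark shift used in Ref.~\cite{PY}. The first is the depletion of the ground state.

As an example, we take $A=\lambda^2$ as in Ref.~\cite{PY}, so that $C=0.1355$, and identical pulses $u=v\propto\exp(-t^2/2\tau^2-it/\sqrt2\tau)$. Then $r=1$, $\eta=1/\sqrt\pi$ and $\vartheta=0.0765z$. For a total depth of $0.41$, the integral that multiplies $i\nb$ in Eq.~(\ref{kerr}) is $0.02572+0.00038i$. A pulse of $\nb=122$ photons therefore gives a CPS of $3.14$~rad. Each beam has a transmission of 66\%, and $|t_{\rm on}|^2$, which includes the phase noise, is 60\%. These figures refer to the limit $\Gamma\tau\to0$, with about $3.9/(\Gamma\tau)^2$ atoms.

At low loss the best choice relies on depletion alone. In units of $\tau$, take $v=e^{-|t|}$, which has $\|v\|=\|\dot v\|=v(0)=1$, and $u\propto\exp(-\Delta t^2/2-i\Delta t)$. Then $r=(\Delta^2+\Delta/2)^{-1/2}$, and $\eta\to1$ as $\Delta\to\infty$. Vary $\Delta$ along the medium so that $r=\sqrt{2\eps}\,e^{-z}$, and make the medium deep enough to use up the switch. Then $\int r^2dz\le\eps$ and $\vartheta'\simeq C\sqrt{2\eps}\,e^{-z}$. Equation~(\ref{kerr}) gives $Z\to e^{i\nu}$ as $\eps\to0$, that is,
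\begin{equation}
\text{CPS}=\nb\,C\sqrt{\eps/2}\,\,[1+o(1)].
\label{best}
\end{equation}
This saturates the limit on the phase per photon. In the same notation, Ref.~\cite{PY} has $\text{CPS}\simeq\nb\beta\eps/(\tau\Delta_s)$, where the switch detuning satisfies $\tau\Delta_s\gg1$.

A Kerr medium also converts the shot noise of the switch into phase noise. We therefore consider the total error of a $\pi$ shift, $\mathcal E=1+\re Z$. Even a lossless medium that gives the phase $\pi/\nb$ per photon, with any level scheme, has $Z=\exp[\nb(e^{i\pi/\nb}-1)]$ and $\mathcal E\simeq\pi^2/2\nb$. Our third result is that, for a coherent switch with $\beta\le1/2$ and $\beta\nb\ge K_0$,
\begin{equation}
\frac{K_1}{(\beta\nb)^2}\le\inf\mathcal E\le\frac{K_2}{(\beta\nb)^2}.
\label{error}
\end{equation}
The infimum is over all the media described above, and $K_0$, $K_1$ and $K_2$ are positive absolute constants. The lower bound follows from Eq.~(\ref{limit}), because $|Z-1|\ge2-\mathcal E$ and, for $\mathcal E\le1$, we may take $\eps=1-|Z|^2\le2\mathcal E$.

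We now derive these results, starting from the exact scattering at one atom. The switch transition couples to $b(t)=\sqrt\beta\,b_g(t)+\sqrt{1-\beta}\,b_l(t)$, where $b_g$ is the beam and $b_l$ is the atom's loss mode \cite{GC}. Let $x$ be a state of the switch and of all the modes into which it has already been scattered. Without the probe, $|1\rangle x$ evolves by time $t$ into $|1\rangle c(t)x+|3\rangle s(t)x$. In normal order,
\begin{equation}
\dot c=\sqrt\Gamma\,b^\dagger(t)\,s,\qquad
\dot s=-(\Gamma/2+i\Delta_s)s-\sqrt\Gamma\,c\,b(t),
\label{cs}
\end{equation}
with $c(-\infty)=1$ and $s(-\infty)=0$. The operator $S=c(\infty)$ is unitary. By unitarity of the evolution, an atom put into $|1\rangle$ at time $t$ acts on the switch from then on as $Sc(t)^\dagger$.

Let the vector $\Phi(t)$ be the amplitude for the probe photon to arrive in the beam at time $t$, and let $V(t)$ be the amplitude for the atom to be in $|2\rangle$. The probe can be absorbed only from $|1\rangle$, and an atom in $|2\rangle$ is transparent to the switch. Hence
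\begin{equation}
\dot V=-\gamma V-\sqrt{\beta\Gamma}\,c\,\Phi,\qquad
\Phi_{\rm out}=S\left(\Phi+\sqrt{\beta\Gamma}\,c^\dagger V\right),
\label{probe}
\end{equation}
where $\gamma=\Gamma/2+i\Delta_p$. The probe is scattered out of the beam with probability $(1-\beta)\Gamma\int\|V\|^2dt$. The reference amplitudes $\Phi_0$ and $V_0$ obey Eq.~(\ref{probe}) with $c$ replaced by 1 and $S$ retained. Since the beams are then independent, $\Phi_0$ and $V_0$ are scalar functions times one normalized switch state $\chi$.

We track the overlap $O$ of the two runs through the medium, as is done in bounds on absorption-free discrimination \cite{MM}. Linear optics leaves $O$ unchanged. At an atom, only the probe mode that couples to the atom contributes to the change $\delta O$. This mode has input $\sqrt\beta\,\Phi$ and output $S(\sqrt\beta\,\Phi+\sqrt\Gamma\,c^\dagger V)$. Put $X=\sqrt\beta\,\Phi_0+\sqrt\Gamma\,V_0$, which is a scalar function times $\chi$ and has $\int\|X\|^2dt\le\beta$. Then
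\[
\delta O=\sqrt\Gamma\int\left[\sqrt\beta\,\langle V_0|\Phi\rangle+\langle cX|V\rangle\right]dt .
\]
For any constant operator $m$, Eq.~(\ref{probe}) gives
$\frac{d}{dt}\langle mV_0|V\rangle=-\sqrt\Gamma\langle mX|V\rangle-\sqrt{\beta\Gamma}\langle mV_0|c\Phi\rangle$.
Adding this total derivative, we obtain
\begin{equation}
\delta O=\sqrt\Gamma\int\left[\sqrt\beta\,\langle V_0|(1-m^\dagger c)\Phi\rangle+\langle(c-m)X|V\rangle\right]dt .
\label{dO}
\end{equation}

The key step is that the switch cannot move $c$ far without losing photons. Let $\Pi$ project on the vacuum of this atom's switch loss mode, and choose $m=(1+\Pi S)/2$. The number $k$ of switch photons not scattered by earlier atoms commutes with $c$, $S$ and $\Pi$, so we treat each $k$ separately. Let $x$ and $y$ have definite $k$, with $\Pi x=x$ and $\Pi y=y$. The probability that this atom scatters at least one switch photon is
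\[
p(x)=\|(1-\Pi)Sx\|^2=(1-\beta)\Gamma\int\|\Pi s(t)x\|^2dt .
\]
Equation~(\ref{cs}) gives $\Pi\dot c\,x=\sqrt{\beta\Gamma}\,b_g^\dagger\,\Pi s\,x$, and therefore
\[
(c-m)x=(1-\Pi)cx+\frac{\sqrt{\beta\Gamma}}2\int\operatorname{sgn}(t-t')\,b_g^\dagger(t')\,\Pi s(t')x\,dt'.
\]
The first term has norm at most $\sqrt{p(x)}$. Pair the second with a unit vector of the same $k$, and use the Cauchy--Schwarz inequality and $\int b_g^\dagger b_g\,dt\le k$. This shows that its norm is at most $\frac12\sqrt{Ck\,p(x)}$. Similarly,
\begin{align*}
2\langle y|(1-m^\dagger c)x\rangle={}&\langle Sy|(1-\Pi)Sx\rangle\\
&+\sqrt{\beta\Gamma}\left[\int_t^\infty\langle b_gSy|\Pi sx\rangle\,dt'-\int_{-\infty}^t\langle b_gy|\Pi sx\rangle\,dt'\right].
\end{align*}
The atom stores at most one excitation, so at most one more photon leaves after time $t$ than arrives after it. Thus $\int_{-\infty}^t\|b_gy\|^2dt'+\int_t^\infty\|b_gSy\|^2dt'\le(k+1)\|y\|^2$. With $\Lambda_k=1+\frac12\sqrt{C(k+1)}$, we conclude that
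\begin{equation}
\|(c-m)x\|\le\Lambda_k\sqrt{p(x)},\qquad
|\langle y|(1-m^\dagger c)x\rangle|\le\Lambda_k\sqrt{p(x)}\,\|y\| .
\label{key}
\end{equation}

Let $\eps_{jk}$ be the probability that $k$ switch photons are left before atom $j$ and that this atom scatters the probe. Let $p_{jk}$ be the probability that $k$ are left and that the atom scatters at least one of them. A superscript 0 denotes the reference run. For the components with given $k$, we have $\int p(X)\,dt\le\beta p^0_{jk}$. We also have $\int\|(1-\Pi)\Phi_{\rm out}\|^2dt\le p_{jk}$, so Eq.~(\ref{probe}) and the triangle inequality give $[\int p(\Phi)\,dt]^{1/2}\le\sqrt{p_{jk}}+\sqrt{C\eps_{jk}}$. Inserting Eq.~(\ref{key}) into Eq.~(\ref{dO}) and summing over the atoms, we find
\begin{equation}
|O-1|\le\sqrt C\sum_{j,k}\Lambda_k\left[\sqrt{\eps^0_{jk}\,p_{jk}}+\sqrt{\eps_{jk}\,p^0_{jk}}+\sqrt{C\eps^0_{jk}\,\eps_{jk}}\right].
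\label{sum}
\end{equation}
In either run the $\eps_{jk}$ sum to at most $\eps$. The count of remaining photons can drop from a given value $k\ge1$ only once, so $\sum_jp_{jk}\le\Pr(n\ge k)$. Minkowski's inequality then gives
\[
\Big(\sum_{j,k}\Lambda_k^2\,p_{jk}\Big)^{1/2}\le\sqrt{\nb}+\tfrac12\sqrt{C\langle n(n+3)\rangle/2},
\]
and the same holds for $p^0_{jk}$. In the reference run, $k$ is independent of the probe and has mean at most $\nb$. Hence $(\sum\Lambda_k^2\eps^0_{jk})^{1/2}\le\sqrt\eps\,[1+\frac12\sqrt{C(\nb+1)}]$. We apply the Cauchy--Schwarz inequality to each term of Eq.~(\ref{sum}) and use $|Z-O|\le\eps$. This proves Eq.~(\ref{limit}).

We next derive Eq.~(\ref{kerr}). Its ingredients are continuous in $u$ and $v$ in the $H^1$ norm, so it suffices to treat smooth, compactly supported pulses whose shapes are piecewise constant in $z$. We set $\tau=1$, write $h=\Gamma\tau$, and let $h\to0$ for a state $|k\rangle$ of $k$ photons in the mode $\dot v$. Iterating Eq.~(\ref{cs}) with $\Delta_s=0$ gives
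\begin{align}
s(t)|k\rangle&=-\sqrt{\beta hk}\,v(t)|k-1\rangle+O(h^{3/2}e^{-ht/2}),\nonumber\\
c(t)|k\rangle&=|k\rangle-h\sqrt{\beta k}\int_{-\infty}^tb^\dagger(t')v(t')\,dt'\,|k-1\rangle+O(h^{3/2}).
\label{weak}
\end{align}
At $t=\infty$, the $b_g$ part of the integral only changes the mode of all $k$ photons to $\dot v-\beta hv$, up to $o(h)$. We match each filter to the mode in which a lone photon leaves the atom, so this change causes no loss at order $h^2$. The $b_l$ part removes one photon with probability $ka_s+o(h^2)$, where $a_s=\beta(1-\beta)h^2\|v\|^2$. All other outcomes have probability $o(h^2)$. Likewise, a lone probe photon is lost with probability $a_p+o(h^2)$, where $a_p=\beta(1-\beta)h^2\|u\|^2$.

We now use Eq.~(\ref{dO}) with $m=1$. To leading order, $V=V_0=-\sqrt{\beta h}\,u|k\rangle$, $X=\sqrt\beta\,\dot u|k\rangle$ and $\langle k|c(t)|k\rangle=1-\beta hkI(t)$, where $I(t)=\int_{-\infty}^t\dot v^*v\,dt'$. The tails after the pulses contribute $O(h^4)$. Thus
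\begin{equation}
\delta O=-2i\beta^2h^2k\,\im\int u^*\dot u\,I\,dt+o(h^2)=ik\theta+o(h^2),\qquad\theta=\beta^2h^2J,
\end{equation}
where we used $\re I=|v|^2/2$ and integrated the term containing $\im I$ by parts. The squared distance between the outputs of the two runs is $-2\re\delta O=o(h^2)$, so the probe loss is $a_p+o(h^2)$ in both. The part of the reference output in which any photon is removed has norm $O(h)$. That part therefore contributes only $o(h^2)$ to $\delta O$.

Removed photons end up in distinct modes, so different histories of the photon number are orthogonal. Consequently $Z$ is given by a product of transfer matrices in $k$, one for each atom. Up to $o(h^2)$, their only entries are $1-a_p-ka_s+ik\theta$ for $k\to k$ and $ka_s$ for $k\to k-1$. Here $a_p=r^2a_s$ and $\theta=C\eta ra_s$. With $dz=a_s$, the product converges as $h\to0$ for each initial photon number. In the limit, each switch photon is lost independently at unit rate in $z$. It contributes the factor $e^{i\vartheta}$, evaluated where it is lost or at the exit. The mean of this factor is $1+i\int\vartheta'e^{i\vartheta-z}dz$. Averaging over the Poisson distribution, by dominated convergence, gives Eq.~(\ref{kerr}).

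It remains to prove the upper bound in Eq.~(\ref{error}). The switch will invert each atom, hold it in $|3\rangle$ while the probe passes, and then recover its photon. A related shelving step appears in a gate proposed for one strongly coupled emitter \cite{JF}. Here it is useful because a complete inversion is insensitive to the pulse energy in first order.

Let $M=\beta\nb$ be large, and let $K$ denote constants independent of $\beta$ and $\nb$. We condition the input on $n\le2\nb$, which changes $Z$ by $O(e^{-\nb/3})$. Without the probe, the numbers $k_j$ of switch photons reaching the successive atoms form a Markov chain, with transition matrices $P_j$ and means $n_j$. At atom $j$ the switch is resonant. Its envelope $g$ equals $(2\tau_j)^{-1/2}$ on $(0,\tau_j)$, equals $-(2\tau_j)^{-1/2}$ on $(2\tau_j,3\tau_j)$, and vanishes otherwise. The next filter passes $g$. We choose $\Gamma\tau_j=\pi^2/(2\beta n_j)$, so that $n_j$ photons invert the atom. Suppose for now that $n_j\ge\nb/2$, so that $\Gamma\tau_j\le\pi^2/M$.

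Consider first a coherent pulse of $\xi n_j$ photons. In the time $t/\tau_j$, the Bloch equations have coefficients linear in $\sqrt\xi$ and $\Gamma\tau_j$. Put $\sigma=|1\rangle\langle3|$. The populations and the correlation $\langle\sigma^\dagger(t)\sigma(t')\rangle$ are entire functions of $\xi$. For complex $|\xi|\le8$ and times up to $3\tau_j$, they differ from their undamped values by $O(1/M)$. The ground-state population in the gap $(\tau_j,2\tau_j)$ is thus $\cos^2(\pi\sqrt\xi/2)+O(1/M)$, and the excited population at $3\tau_j$ is $O(1/M)$. All modes other than $g$ enter in vacuum. The number $\ell$ of photons removed from $g$ therefore has the mean
\[
\Gamma\int\langle\sigma^\dagger\sigma\rangle\,dt-\beta\Gamma\iint g(t)g(t')\langle\sigma^\dagger(t)\sigma(t')\rangle\,dt\,dt',
\]
which is $O(1/M)$ on the same disk.

These estimates carry over to number states. If an expectation equals $\sum_q a_qy^q$ for a coherent state of mean photon number $y$, it equals $\sum_q a_qk(k-1)\cdots(k-q+1)$ for $|k\rangle$. A bound $B$ on the disk $|y|\le8n_j$ gives $|a_q|\le B(8n_j)^{-q}$. For $k\le4n_j$, the value for $|k\rangle$ is then at most $2B$ in modulus. It lies within $KB/\nb$ of the coherent value at $y=k$, and it changes by at most $KB/\nb$ when $k$ changes by one. Define $G(t)=c^\dagger c$, $\mu_j(k)=\Ex[\ell|k]$ and $\rho_j(k)=1/M+(k-n_j)^2/\nb^2$. For $t$ in the gap we obtain
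\begin{equation}
\|G(t)|k\rangle\|^2\le\langle k|G(t)|k\rangle\le K\rho_j(k),\qquad
|\mu_j(k+1)-\mu_j(k)|\le\frac K{M\nb},\qquad
\Ex[\ell^4|k]\le\frac KM .
\label{est}
\end{equation}
The last bound follows from $\mu_j\le K/M$ and the higher factorial moments of $\ell$. Outside the mode $g$ the output is radiated by the atom, so the $q$th factorial moment is at most $q!\,\Gamma^q\int_{t_1<\dots<t_q}\|\sigma(t_q)\cdots\sigma(t_1)|k\rangle\|^2$. Only the last emission can occur after $3\tau_j$, so this is $O(M^{1-q})$.

We use $N=\lfloor aM\nb\rfloor$ atoms, with $a$ a small constant. The mean total loss is then below $\nb/4$, which confirms $n_j\ge\nb/2$ by induction. The deviation $d_j=k_j-n_j$ obeys
\[
d_{j+1}=d_j-[\mu_j(k_j)-\Ex\mu_j(k_j)]-[\ell_j-\mu_j(k_j)].
\]
The first bracket is at most $K(|d_j|+\Ex|d_j|)/N$ in modulus. The second is a martingale difference $\zeta_j$, whose conditional second and fourth moments are at most $K/M$. The Burkholder--Rosenthal inequality \cite{Burk} states that $\Ex(\sum\zeta_j)^4\le K\,\Ex[(\sum\Ex[\zeta_j^2|\text{past}])^2+\sum\zeta_j^4]$, which here is at most $K\nb^2$. Gronwall's inequality now gives $\Ex d_j^4\le K\nb^2$. Applied again to the chain started at $k_j=k$, it gives $\Ex[d_{j'}^2|k_j=k]\le K[(k-n_j)^2+\nb]$ for $j'\ge j$. Hence
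\begin{equation}
\Ex\rho_j^2\le K/M^2,\qquad \Ex[\rho_{j'}|k_j=k]\le K\rho_j(k).
\label{conc}
\end{equation}

The probe has a smooth real envelope $f$ of fixed shape, scaled to fit in the gap, and its filter passes $f$. We set $\delta=\pi/N$ and $\Delta_p=\beta\Gamma/\delta$, so that $1/(\Delta_p\tau_j)\le K/M$ and $\Gamma/\Delta_p\le K/M^2$. No switch photons arrive during the gap, so $c(t')^\dagger c(t)|k\rangle=G(t)|k\rangle$ for $t<t'$ within it. By Eq.~(\ref{probe}), a transmitted probe leaves the switch in the state
\[
S\left[1+\int w(t)G(t)\,dt\right]|k\rangle,\qquad
w(t)=-\beta\Gamma f(t)\int_t^\infty f(t')e^{-\gamma(t'-t)}dt'.
\]
Integration by parts gives $w=-\beta\Gamma(f^2/\gamma+f\dot f/\gamma^2)+O(\delta/\tau_jM^2)$. Therefore
\begin{equation}
\int|w|\,dt\le K\delta,\qquad\int|\re w|\,dt\le K\delta/M,\qquad\int w\,dt=i\delta+O(\delta/M^2).
\label{w}
\end{equation}
With the switch off we have $G=1$, and the product over the atoms is $t_{\rm off}=-1+O(M^{-2})$.

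With the switch on, $t_{\rm on}$ is the product of the transfer matrices $P_j+R_j$. Here
\[
R_j(k,k')=\int w(t)\langle k|F_{k'}G(t)|k\rangle\,dt,
\]
and $F_{k'}$ is the projector on $k'$ photons in the mode $g$, conjugated by $S$. Equations~(\ref{est}) and (\ref{w}) give $|R_j1|\le K\delta\rho_j$ and $|\re R_j1|\le K\delta\rho_j/M$. For any function $y$, write $y(k')=y(k)+[y(k')-y(k)]$. The Cauchy--Schwarz inequality gives
\[
|(R_jy)(k)|\le K\delta\left\{|y(k)|\,\rho_j+\sqrt{\rho_j}\,\Ex\big[|y(k-\ell)-y(k)|^2\,\big|\,k\big]^{1/2}\right\}.
\]
Since $\Ex[\ell^4|k]\le K\rho_j(k)$ and $\rho_{j+1}(k-\ell)\le K(1+\ell^2)\rho_j(k)$, it follows that
\begin{equation}
|y|\le1\ \Rightarrow\ |R_jy|\le K\delta\rho_j,\qquad
|y|\le\rho_{j+1}\ \Rightarrow\ |R_jy|\le K\delta\rho_j^2 .
\label{R}
\end{equation}
Let $Y_j=(P_j+R_j)\cdots(P_N+R_N)1$, with $Y_{N+1}=1$. Each $Y_j(k)$ is an overlap of states of norm at most one, so $|Y_j|\le1$. Telescoping gives $Y_j-1=\sum_{j'\ge j}P_j\cdots P_{j'-1}R_{j'}Y_{j'+1}$. Equation~(\ref{conc}), the first part of Eq.~(\ref{R}) and $N\delta=\pi$ then imply $|Y_j-1|\le K\rho_j$. The same sum for $j=1$ reads
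\[
t_{\rm on}-1=\sum_j\Ex[R_j1]+\sum_j\Ex[R_j(Y_{j+1}-1)].
\]
The real part of the first sum is $O(M^{-2})$. The second sum is $O(M^{-2})$ by Eq.~(\ref{conc}) and the second part of Eq.~(\ref{R}). Thus $\re Z\le-1+K/M^2$, which completes the proof of Eq.~(\ref{error}).

Finally, we note the scope of these results. Equation~(\ref{limit}) holds at every bandwidth within the model. It does not cover cavities, interacting atoms or other level schemes, such as the ladder of Ref.~\cite{VSG}. The constructions need one lossless filter per atom and beam, and we have not counted the energy that drives the filters. They show what the atoms allow and are not yet practical designs. One constant also remains open. A $\pi$ shift at small loss needs $\nu\ge2$, while Eq.~(\ref{best}) uses $\nu=\pi$. We have shown that $\pi$ is optimal only when the phase is proportional to the switch energy.

In summary, the switch energy of a single-pass V-system phase-shifter scales as $1/(\beta\sqrt\eps)$ photons, compared with $1/(\beta\eps)$ in Ref.~\cite{PY}. We found the exact low-loss limit on the phase per photon, and showed that inverting the atoms preserves the scaling in the presence of laser shot noise. It would be useful to know how closely a medium with only static optics can approach these limits.

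\end{document}
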